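# Thermodynamics of a spherical spin glass cooled on exponential time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin dynamics of the spherical $p$-spin glass, and of a class of mixtures with degrees $p,p^2,\dots,p^n$, is solved on times exponential in the number of spins. The solution holds to leading order at large $p$, for cooling in any finite number of steps. The distribution of configurations is proved to be flat on an energy shell given by an explicit recursion. For the pure model this establishes the quasi-equilibrium assumed in two-temperature thermodynamics and gives the missing relation between time and energy. For mixtures the law becomes $dU=\sum_kT_k\,d\mathcal I_k$. Its $n$ effective temperatures can be varied independently, so a single one does not suffice in general.

---

The properties of a glass depend on how it was made. A liquid that is cooled more slowly leaves equilibrium later, and retains less energy and less entropy. Since Tool [1] it has been customary to summarize this history in one extra temperature. The entropy that belongs to it is the *complexity* $\mathcal I$, which counts the long-lived states among which the sample had to choose [2].

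Nieuwenhuizen [3] made this into a thermodynamic law. He argued that the spherical $p$-spin model resembles a real glass only on times exponential in the number $N$ of spins, when states below the marginal ones are reached. Assuming that the system is then spread evenly over the states of one free energy, he obtained

$$dU=T\,d\overline S+T_e\,d\mathcal I,\qquad F=U-T\overline S-T_e\mathcal I,\tag{1}$$

where $\overline S$ is the entropy of the modes that follow the bath. The assumption was not derived from the dynamics, and the level reached in a given time was left undetermined. The law was conjectured to hold in general.

Here we settle these three points for interactions of large degree. We first define the model, review what is known and state the solution. We then prove it and work out its thermodynamics.

We scale the spin configuration to a point $\sigma$ of the unit sphere in $\mathbb R^N$, with uniform probability measure $\nu$ and geodesic distance. Fix $n\ge1$ and put $L=\frac12\ln p$ and $M=NL$. The Hamiltonian is

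$$\mathcal H=-M\sum_{k=1}^na_kX_k,\qquad \mathbb E\,X_k(\sigma)X_k(\sigma')=\frac{(\sigma\cdot\sigma')^{p^k}}{M}.\tag{2}$$

The $X_k$ are independent centered Gaussian polynomials of degree $p^k$, which we call *levels*. The constants $a_k>0$ obey $a_k^2\le2a_{k-1}^2$. For $n=1$ this is the rotation invariant form of the model of [3], in zero field, with $J^2=a_1^2\ln p$.

Langevin dynamics at $\beta=1/T$ has generator $\Delta-\beta\nabla\mathcal H\cdot\nabla$, up to a time unit polynomial in $N$. Its semigroup $P_t$ is self-adjoint for the unnormalized measure $\pi=e^{-\beta\mathcal H}\nu$. The Dirichlet form is $\mathcal E(f)=\pi(|\nabla f|^2)$.

On times that stay finite as $N\to\infty$, the pure model relaxes to the marginal states [4], while mixtures can show several effective temperatures [5]. For exponential times there are calculations of particular escape routes [6] and rigorous lower bounds on mixing times [7]. Neither gives the state of the system at a given time. Activated aging has been proved for hopping rates that ignore the energy of the destination [8], and for Metropolis dynamics with independent energies [9]. Like the trap model [10], these results point to the rule that the depth reached is $T\ln t$ [11].

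Hierarchies in which some levels age while others equilibrate have been analyzed for trap and hopping dynamics [12]. For Metropolis dynamics on such a hierarchy the equilibration time has been bounded [13]. Model (2) is a spherical analogue of the multiscale landscape of Fyodorov and Bouchaud [14], who suggested that diffusion in it might behave in this way. We know of no derivation, from the Langevin equation of a spin glass, of the energy and entropy reached by activated cooling.

Our cooling experiment starts from $\nu$ and consists of finitely many *stages*. Each stage has an inverse temperature $\beta>0$, not smaller than the previous one, and lasts a time $t=e^{M\tau+o(N)}$ with $\tau>0$. The state will be described by a vector of depths $u=(u_1,\dots,u_n)$, initially zero. A stage changes $u$ into $u'$ as follows. Put $\theta_n=\tau$ and, for $k=n,\dots,1$,

$$u_k'=\max\Big\{u_k,\ \min\Big(\beta a_k,\ \frac{\theta_k}{\beta a_k},\ \sqrt2\Big)\Big\},\tag{3}$$

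$$\theta_{k-1}=\theta_k-g_k(u_k'),\qquad g_k(y)=\beta a_ky-\tfrac12y^2.\tag{4}$$

One may think of $e^{M\theta_k}$ as the time spent outside the traps of all levels finer than $k$. The four alternatives in (3) describe a level that is frozen, in equilibrium, aging, or in its ground state.

We assume that the recursion keeps $u_k<\sqrt2$ for $k\ge2$. This is no restriction for the pure model. For mixtures it holds if every stage has $\tau<2$, or if every stage has $T>\max_{k\ge2}a_k/\sqrt2$.

We write $[\![x]\!]=e^{Mx}$ and $|y|_k^2=\sum_{j\le k}y_j^2$, and define shells and weighted shell measures by

$$B_k(y,\delta)=\{\sigma:|X_j(\sigma)-y_j|\le\delta\ \text{ for } j\le k\},\qquad \lambda_{y,\delta}=[\![\tfrac12|y|_n^2]\!]\;\nu|_{B_n(y,\delta)}.$$

A statement holds *for large $p$* if, for each sufficiently large fixed $p$, its probability over the couplings tends to one as $N\to\infty$. A mass is *negligible* if it is exponentially small in $N$. A probability measure $\mu$ is *flat at $u$* if, for every $\epsilon>0$ and for large $p$,

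$$\mu\le[\![\epsilon]\!]\,\lambda_{u,\epsilon}+\text{a measure of negligible mass}.\tag{5}$$

Thus $\mu$ lives on the shell, and its density there is as small as the volume of the shell permits, up to a factor $[\![\epsilon]\!]$.

Level $k$ has correlation length $\ell_k=p^{-k/2}=e^{-kL}$. Put $r_k=\ell_k/L$ for $0\le k\le n$. An *$r$-net* is a maximal $r$-separated set. For $k\geq1$ let $S_k$ be the Shannon entropy of the point nearest to $\sigma$ in a fixed $r_k$-net, and let $S_0=0$. The entropy of level $k$ is $\mathcal I_k=S_k-S_{k-1}$. Our result is the following.

*After each stage the law of $\sigma$, at fixed couplings, is flat at the vector $u$ given by (3) and (4). With $T_k=a_k/u_k$, the mean energy and the entropies obey*

$$\frac UM\to-\sum_k\frac{a_k^2}{T_k},\qquad \frac{\mathcal I_k}M\to1-\frac{a_k^2}{2T_k^2}\tag{6}$$

*in probability, as first $N\to\infty$ and then $p\to\infty$.*

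The measure $\nu$ is flat at $0$, by the Gaussian tail bound and Markov's inequality. So we must show that one stage takes a measure $\mu$ that is flat at $u$ to one that is flat at $u'$. All statements about the landscape below are meant for large $p$. Constants $C$ depend only on $n$, the $a_k$ and the schedule, and $o(1)$ refers to $p\to\infty$.

We begin with the algebra of the recursion. It preserves the inequalities

$$0\le u_k\le\min(\beta a_k,\sqrt2),\qquad \tfrac12u_k^2\le\beta a_{k-1}u_{k-1}\quad(k\ge2).\tag{7}$$

They hold at $u=0$ and survive an increase of $\beta$. Assume them at the start of a stage. Let $m$ be the largest $k$ with $\theta_k<\beta a_ku_k$, or $0$ if there is none. That inequality gives $u_k'=u_k$ and $\theta_{k-1}<\frac12u_k^2$, so by (7) it passes from $k$ to $k-1$. Hence all levels $k\le m$ are frozen.

For $k>m$ we have $\beta a_ku_k'\le\theta_k$, that is, $\frac12u_k'^2\le\theta_{k-1}$. The condition on the $a_k$ gives $\frac12u_k'^2\le\beta^2a_{k-1}^2$ and $\frac12u_k'^2\le u_k'\le\sqrt2\beta a_{k-1}$. By (3) these three bounds yield (7) for $u'$.

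Now define

$$G(y)=\sum_kg_k(y_k),\qquad c_k(y)=\tfrac12y_k^2-\sum_{j<k}g_j(y_j).$$

Then $\theta_0=\tau-G(u')$ and $\theta_0-c_k(u')=\theta_{k-1}-\frac12u_k'^2$. By (7), $c_k(u)$ is nonincreasing in $k$. Since the first $m$ levels are frozen, $c_{m+1}(u)\le c_{m+1}(u')$ if $m<n$. Therefore

$$c_k(u)\le\theta_0,\qquad c_k(u')\le\theta_0\qquad(k>m).\tag{8}$$

Next we need five properties of the landscape. Let $b(\sigma,r)$ be a ball, $v(r)$ its volume, and $\kappa_r(\sigma,\cdot)$ the uniform law on it. One has $v(2r)\le2^Nv(r)$, and $(r/2)^N\le v(r)\le r^N$ for fixed $r\le1$ and large $N$. These bounds give all the counts of net points used below. Note that $v(r_k)=[\![-k+o(1)]\!]$, and that any factor $(CL^C)^N$ is $[\![o(1)]\!]$. At distances between $R_k=L\ell_k$ and $1$, the correlation coefficient of $X_k$ lies between $0$ and $\gamma=e^{-L^2/2}$.

(a) *Everywhere $|X_k|\le C$ and $|\nabla X_k|\le C/\ell_k$. For any $\epsilon>0$ also $X_1\le\sqrt2+\epsilon$.*

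On a great circle $X_k$ is a trigonometric polynomial of degree $P=p^k$. Bernstein's inequality bounds its first two derivatives by $P\sup|X_k|$ and $P^2\sup|X_k|$. So $\sup|X_k|$ is at most twice the maximum over a $1/(2P)$-net. That net has at most $[\![2k+o(1)]\!]$ points, and a union bound gives the first claim.

At a fixed point, $M|\nabla X_k|^2/P$ is a $\chi^2$ variable with $N-1$ degrees of freedom. It exceeds $CM$ with probability at most $2^{N/2}[\![-C/4]\!]$. A union bound over a $P^{-2}$-net, with the bound on second derivatives, gives the second claim. The third follows from a union bound over an $r_1$-net.

In particular, $X_1,\dots,X_k$ vary by $o(1)$ over distances $Cr_k$, and $X_1,\dots,X_{k-1}$ vary by $o(1)$ over distances $CL^2\ell_k$.

(b) *For $|y_j|\le C$ and fixed small $\delta>0$, at most $[\![k-\frac12|y|_k^2+C\delta]\!]$ points of the $r_k$-net lie within $2L^2\ell_k$ of $B_k(y,\delta)$.*

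The first moment gives $\nu(B_k(y,2\delta))\le[\![-\frac12|y|_k^2+C\delta]\!]$. Consider first the net points within $r_k$ of $B_k(y,\delta)$. The balls of radius $r_k/2$ around them are disjoint and, by (a), lie in $B_k(y,2\delta)$. This bounds their number. Every other point to be counted is within $3L^2\ell_k$ of one of these, which costs a factor $(CL^3)^N$.

(c) *For fixed $\delta>0$, every path on which $\max_{j\ge k}X_j\ge\delta$ has diameter at most $L^2\ell_k$.*

This is a many-point overlap gap argument, as in [15]. Suppose first that $X_k\ge\delta$ on the whole path, and fix an integer $h>16k/\delta^2$. If the path gets a distance $hR_k$ from its start, choose points on it at distances $R_k,\dots,hR_k$ from the start, and move them to the $r_k$-net.

There are at most $[\![k+o(1)]\!]$ possible $h$-tuples. The sum of $X_k$ over the tuple is at least $h\delta/2$, while its variance is at most $2h/M$. This has probability at most $[\![-h\delta^2/16]\!]$, so no such tuple exists. The diameter is thus at most $2hR_k\le L^2\ell_k$.

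The general case follows by downward induction on $k$. If $X_k<\delta$ throughout, use the statement for $k+1$. Otherwise that statement puts every point of the path within $L^2\ell_{k+1}$ of a point with $X_k\ge\delta$. By (a) we then have $X_k\ge\delta/2$ on the whole path, and the first case applies.

(d) *Let $0\le z_k<\sqrt2$ for $k>m$, let $\zeta>0$ be small, and put $A_z=\{|X_k-z_k|\le\zeta\text{ for all }k>m\}$. Then for every $\omega$*

$$\kappa_{r_m}(\omega,A_z)\ge[\![-\tfrac12\textstyle\sum_{k>m}z_k^2-C\zeta]\!].\tag{9}$$

Fix $k>m$. Take $\zeta<1-z_k^2/2$, and put $\rho=\ell_ke^{L(z_k^2/2+\zeta)}$ and $w=(z_k^2+\zeta)^{1/2}$. A ball of radius $\rho/2$ contains $[\![\frac12z_k^2+\zeta-o(1)]\!]$ points that are $R_k$ apart. By Slepian's inequality, the probability that $X_k<z_k$ at all of them is at most that of

$$\sqrt\gamma\,\xi+\sqrt{1-\gamma}\,\max_i\xi_i<z_k\sqrt M,$$

with independent standard Gaussians $\xi$ and $\xi_i$, one $\xi_i$ per point. The event $\max_i\xi_i<w\sqrt M$ has probability at most $\exp(-[\![\zeta/3]\!])$. Outside it, the inequality requires a deviation of $\xi$ of probability at most $[\![-(w-z_k)^2/8\gamma]\!]$. Since $\gamma\to0$, we can sum over a $\rho/2$-net of centers.

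So every ball of radius $\rho$ contains a point with $X_k\ge z_k$. By symmetry it contains one with $X_k\le-z_k$, and hence one with $X_k=z_k$. A ball of radius $r_{k-1}$ contains $(r_{k-1}/C\rho)^N$ disjoint balls of radius $2\rho$. Each of these contains a ball of radius $r_k$ on which $|X_k-z_k|\le\zeta$. The small balls fill a fraction at least $(r_k/C\rho)^N\ge[\![-\frac12z_k^2-2\zeta]\!]$. Iterating over $k=m+1,\dots,n$ gives (9).

The last property says that most points of a shell can be left without crossing a ridge. Let $z\in[0,\sqrt2]^n$, let $\epsilon>0$ be small, and write $\lambda=\lambda_{z,\zeta}$. Call $\sigma$ *crowded* if, for some $0\le k\le n$,

$$\lambda(b(\sigma,2r_k))>v(r_k)\,[\![\tfrac12|z|_k^2+\epsilon]\!].$$

For $m<n$ put $\Lambda_{z,\zeta}(d\sigma,d\omega)=\lambda(d\sigma)\kappa_{r_m}(\sigma,d\omega)$. Call a pair $(\sigma,\omega)$ *good* if $\sigma$ is not crowded and all $X_j\ge-\epsilon$ on the geodesic from $\sigma$ to $\omega$.

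(e) *Let $\zeta$ be small enough in terms of $\epsilon$. Then the crowded points have $\lambda$-mass at most $[\![-\epsilon/2]\!]$, and the pairs that are not good have $\Lambda_{z,\zeta}$-mass at most $[\![-\epsilon^2/10]\!]$. For all Lipschitz $f$,*

$$\int_{\rm good}(f(\sigma)-f(\omega))^2\,d\Lambda_{z,\zeta}\le[\![\max_{k>m}c_k(z)+C\epsilon]\!]\;\mathcal E(f).\tag{10}$$

For the first claim we bound the expectation of $\int\lambda(d\sigma)\,\lambda(b(\sigma,2r_k))$. Split the distance between the two points into ranges $(R_{i+1},R_i]$, with $k\le i\le n$ and $R_{n+1}=0$. Range $i$ has volume at most $v(r_k)[\![k-i+o(1)]\!]$. In this range the levels $j>i$ have correlation at most $\gamma$. So both points lie in the shell with probability at most $[\![-\frac12|z|_i^2-\sum_{j>i}z_j^2+C\zeta]\!]$. As $z_j^2\le2$, the range contributes at most

$$v(r_k)\,[\![\tfrac12|z|_i^2+k-i+C\zeta]\!]\le v(r_k)\,[\![\tfrac12|z|_k^2+C\zeta]\!].$$

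The expected mass of crowded points is therefore at most $[\![C\zeta-\epsilon]\!]$, and Markov's inequality applies.

For the second claim, (a) allows us to test $X_j\ge-\epsilon/2$ at points spaced $r_n$ apart on the geodesic. Their number does not grow with $N$. Given the values of the levels at $\sigma\in B_n(z,\zeta)$, each tested value is Gaussian, with mean at least $-\zeta$ and variance at most $1/M$. The expected total mass of $\lambda$ is at most $[\![C\zeta]\!]$. So the failing pairs have expected mass at most $[\![C\zeta-\epsilon^2/8]\!]$, and Markov's inequality applies again.

For (10), let $\sigma_s$, $0<s\le1$, run along the geodesic at constant speed. Then $(f(\sigma)-f(\omega))^2\le\int_0^1|\nabla f(\sigma_s)|^2ds$. In polar coordinates around $\sigma$, the point $\sigma_s$ has density at most $s^{1-N}/v(r_m)\le2^N/v(sr_m)$. Its law given $\sigma$ is thus at most $2^N\kappa_{sr_m}(\sigma,\cdot)$.

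Let $k\le n$ be the largest index with $sr_m\le r_{k-1}$, so that $k>m$. The uncrowded part of $\lambda$ gives each ball of radius $r_k$ a mass at most $v(r_k)[\![\frac12|z|_k^2+\epsilon]\!]$. Averaging over such balls, it gives each ball of radius $r\ge r_k$ a mass at most $2^Nv(r)[\![\frac12|z|_k^2+\epsilon]\!]$. For $k=n$ this holds for all $r$, by the definition of $\lambda$.

Hence the image of the good pairs under $\sigma_s$ has density at most $4^N[\![\frac12|z|_k^2+\epsilon]\!]$ with respect to $\nu$. It lives where $X_j\ge z_j-\epsilon$ for $j<k$ and $X_j\ge-\epsilon$ for $j\ge k$. There $d\pi/d\nu\ge[\![\sum_{j<k}\beta a_jz_j-C\epsilon]\!]$. The image is therefore at most $[\![c_k(z)+C\epsilon]\!]\pi$, which proves (10).

Property (e) also sharpens flatness. Apply its first claim with $\epsilon=\zeta/2$ and a much thinner shell, and discard the crowded points. For every $\zeta>0$, a measure $\mu$ that is flat at $u$ then has a part $\mu_1$, with negligible remainder, such that for all $\omega$ and $k$

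$$\mu_1\le[\![\zeta]\!]\lambda_{u,\zeta},\qquad \mu_1(b(\omega,r_k))\le v(r_k)\,[\![\tfrac12|u|_k^2+\zeta]\!].\tag{11}$$

We can now prove the inequality that controls the dynamics. *For every $\epsilon>0$ there is a part $\mu_*$ of $\mu$, with negligible remainder, such that for all Lipschitz $f$*

$$\mu_*(f^2)\le[\![C\epsilon-G(u')]\!]\,\big(\pi(f^2)+t\,\mathcal E(f)\big).\tag{12}$$

Path estimates, and Poincaré inequalities adapted to the initial law, have been used before to bound equilibration times of spin glasses [16]. Here the paths lead to the shell $u'$, which need not be the equilibrium one.

If $m=n$, then $u'=u$ and (12) follows directly from (5). Otherwise put $z=u'$, except that for $m=0$ we take $z_1=\min(u_1',\sqrt2-\epsilon)$. Draw $\sigma$ from $\mu_1$ and $\omega$ from $\kappa_{r_m}(\sigma,\cdot)$. Then draw $\sigma'$ from $\kappa_{r_m}(\omega,\cdot)$ conditioned on $A_z$.

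The law of $(\sigma,\omega)$ is at most $[\![\zeta]\!]\Lambda_{u,\zeta}$. By (11), $\omega$ has density at most $[\![\frac12|u|_m^2+\zeta]\!]$. By (a), and because $z_j=u_j$ for $j\le m$, the point $\sigma'$ lies in $B_n(z,2\zeta)$. Now (9) and the symmetry of $\kappa_{r_m}$ show that the law of $(\sigma',\omega)$ is at most $[\![C\zeta]\!]\Lambda_{z,2\zeta}$. In particular, the law of $\sigma'$ is at most $[\![C\zeta-G(z)]\!]\pi$.

Take $\zeta$ much smaller than $\epsilon^2$. By (e), both pairs are good apart from a negligible mass. Let $\mu_*$ be the law of $\sigma$ restricted to this event, and integrate

$$f(\sigma)^2\le3(f(\sigma)-f(\omega))^2+3(f(\sigma')-f(\omega))^2+3f(\sigma')^2.$$

By (10) and (8), the first two terms give at most $[\![\tau-G(u')+C\epsilon]\!]\mathcal E(f)$. The last gives at most $[\![C\epsilon-G(u')]\!]\pi(f^2)$. This proves (12).

We apply (12) to $f=P_t1_A$ for a set $A$, and to $f=P_t\phi-\phi$ for a Lipschitz function $\phi$. For $s\ge0$ one has $(1+s)e^{-2s}\le1$ and $(1+s)(1-e^{-s})^2\le2s$. The spectral theorem and the Cauchy–Schwarz inequality therefore give

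$$(\mu_*P_t)(A)^2\le[\![C\epsilon-G(u')]\!]\;\pi(A),\tag{13}$$

$$\big((\mu_*P_t)(\phi)-\mu_*(\phi)\big)^2\le[\![C\epsilon+\theta_0]\!]\;\mathcal E(\phi).\tag{14}$$

The first bound excludes shells that are too shallow, and the second excludes shells that are too deep. Call $y$ *empty* if $\mu P_t$ gives negligible mass to $B_n(y,\delta)$ for some fixed $\delta>0$. The first moment gives $\pi(B_n(y,\delta))\le[\![G(y)+C\delta]\!]$. So by (13),

$$G(y)<G(u')\quad\Longrightarrow\quad y\text{ is empty}.\tag{15}$$

We claim that also, for each $k$,

$$y_k>u_k\ \text{ and }\ c_k(y)>\theta_0\quad\Longrightarrow\quad y\text{ is empty}.\tag{16}$$

Take $\delta<y_k/3$. Let $A=B_k(y,\delta)$, which we may assume nonempty, and let $Y=\max_{j\ge k}X_j$. Define $W(\sigma)$ as the supremum, over paths from $\sigma$ to $A$, of the minimum of $Y$ along the path. Then $W\le Y$, with equality on $A$. Extending a path by a short geodesic shows that $W$ has the Lipschitz bound of $Y$, and that $W$ is locally constant where $W<Y$. We use the test function

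$$\phi=\min\{1,\ \max(0,\,W/\delta-1)\}.$$

It equals $1$ on $A$. By (c), it vanishes outside the $L^2\ell_k$-neighborhood $V$ of $A$. Its gradient is bounded independently of $N$, and vanishes almost everywhere outside $V\cap\{Y<2\delta\}$. On that set $d\pi/d\nu\le[\![\sum_{j<k}\beta a_jy_j+C\delta]\!]$, by (a). By (b), $\nu(V)\le[\![-\frac12|y|_k^2+C\delta]\!]$. Hence $\mathcal E(\phi)\le[\![C\delta-c_k(y)]\!]$, and the right side of (14) is negligible for small $\delta$ and $\epsilon$.

It remains to see that $\mu(V)$ is negligible. If $y_j\ne u_j$ for some $j<k$, then $V$ misses $B_n(u,\zeta)$ for small $\delta$ and $\zeta$, by (a). Otherwise (b) and (11) give $\mu_1(V)\le[\![\frac12(u_k^2-y_k^2)+C\delta+C\zeta]\!]$, which is negligible for small $\delta$ and $\zeta$. This proves (16).

Suppose now that $y$ is not empty, and put $d_k=\sum_{j\le k}\big(g_j(y_j)-g_j(u_j')\big)$. We show by induction on $k$ that $g_k(y_k)\le g_k(u_k')$, with equality only if $y_k=u_k'$. This is clear if $u_k'=\beta a_k$, where $g_k$ has its maximum. Otherwise it suffices to show $y_k\le u_k'$, because $g_k$ increases up to $\beta a_k$.

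If $u_k'=\sqrt2$, then $k=1$ and this follows from (a). In the remaining case (3) gives $\theta_k\le\beta a_ku_k'$, so $\theta_{k-1}\le\frac12u_k'^2$. The induction hypothesis gives $d_{k-1}\le0$. If $y_k>u_k'$ we would have

$$c_k(y)-\theta_0=\tfrac12y_k^2-\theta_{k-1}-d_{k-1}>0,$$

which (16) forbids. This completes the induction. Since (15) requires $d_n\ge0$, we conclude that $y=u'$.

By (a) and compactness, $\mu P_t$ therefore lies in $B_n(u',\epsilon)$ up to a negligible mass. Let $A$ be the set where the density of $\mu_*P_t$ with respect to $\pi$ exceeds $[\![(C+1)\epsilon-G(u')]\!]$, with $C$ as in (13). Then $\pi(A)\le[\![G(u')-(C+1)\epsilon]\!]$, so by (13) the mass of $A$ is negligible. On the rest of the shell, the density with respect to $\nu$ is at most $[\![\frac12|u'|_n^2+C\epsilon]\!]$, with a larger $C$. Hence $\mu P_t$ is flat at $u'$.

Finally we deduce (6) from flatness at $u$. The energy follows from (5) and (a). By (b), all but a negligible mass is assigned to at most $[\![k-\frac12|u|_k^2+C\zeta]\!]$ points of the $r_k$-net, which has $e^{O(N)}$ points in all. By (11), none of them receives more than $[\![\frac12|u|_k^2-k+2\zeta]\!]$ from $\mu_1$. So $S_k/M\to k-\frac12|u|_k^2$, and the proof is complete.

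We turn to the thermodynamics, keeping only the leading order (6). Along any family of cooling histories,

$$dU=\sum_{k=1}^nT_k\,d\mathcal I_k.\tag{17}$$

The corresponding free energy is

$$F=U-\sum_kT_k\mathcal I_k=-M\sum_k\Big(T_k+\frac{a_k^2}{2T_k}\Big),\qquad \mathcal I_k=-\frac{\partial F}{\partial T_k}.\tag{18}$$

No quasi-equilibrium has been assumed. The $\mathcal I_k$ are entropies of the actual solution of the Fokker–Planck equation, and the $T_k\ge T$ follow from the schedule through (3) and (4).

The levels with $T_k=T$ make up $\overline S$, and the others make up $\mathcal I$. Equation (1) is thus proved whenever at most one level is out of equilibrium. In the pure model $\overline S$ does not contribute at this order once the system has left equilibrium. Both terms occur for $n=2$, when the fine level equilibrates and the coarse one ages at

$$T_1=\frac{\beta a_1^2}{\tau-\frac12\beta^2a_2^2}.$$

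For a quench of the pure model to temperature $T$, (3) gives

$$\frac{\ln t}N=\frac{J^2}{2TT_e}\qquad\text{for }T_e>\max(T,T_K),\tag{19}$$

where $T_K=a_1/\sqrt2$ is the Kauzmann temperature. This confirms the trap rule $U=-T\ln t$. In [3] the states are labeled by a parameter $\eta$. For $1/\eta$ of order $\ln p$, the formulas there reduce to $T_e=J\sqrt{\eta/2}$ and $\mathcal I=\frac N2(\ln p-1/\eta)$, in agreement with (6). The time $e^{N\tau_\eta}$ needed to reach these states, left open in [3], is therefore given to leading order by

$$\tau_\eta=\frac J{T\sqrt{2\eta}}.\tag{20}$$

It was also proposed in [3] that $T_e$ is the temperature whose equilibration time equals the age. By (3) that rule would give $\ln t=NJ^2/2T_e^2$, which is too small by a factor $T/T_e$.

When a mixture is quenched and level $k\ge2$ is aging, (4) gives $\theta_{k-1}=\frac12u_k^2$. The coarser levels then age too, at a cascade of higher temperatures,

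$$T_{k-1}=2\,\frac{a_{k-1}^2}{a_k^2}\,\frac{T_k^2}T.\tag{21}$$

Cooling at a constant rate corresponds to many small steps from high temperature, all with the same $\tau$. Take $\tau<2$. As the step size tends to zero,

$$T_k=\max(T,T_{f,k}),\qquad T_{f,k}^2=\frac1\tau\Big(a_k^2+\frac12\sum_{j>k}a_j^2\Big).\tag{22}$$

Indeed, the $T_{f,k}$ do not increase with $k$. So for $T\ge T_{f,k}$ the recursion gives $u_j=\beta a_j$ for all $j\ge k$. Each $g_j(u_j)$ is nondecreasing along the schedule, so $\theta_k$ never increases. Below $T_{f,k}$ the ratio $\theta_k/\beta a_k$ can therefore exceed $a_k/T_{f,k}$ only by an amount that vanishes with the step size.

Each level thus has its own glass transition, at a temperature set by the cooling rate. There the specific heat drops by $Ma_k^2/T_{f,k}^2$. Below it $T/T_k$ is linear in $T$, as anticipated in [3]. After a quench at fixed age, (19) makes $T/T_e$ quadratic instead.

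The $n$ temperatures cannot be replaced by one. Take all $a_k=1$, and choose any $T_1>\dots>T_n>1/\sqrt2$ with $T_{k-1}\le2T_k$. Let stage $k$ have $\beta=1/T_k$ and $\tau=\beta^2\big(1+\frac12(n-k)\big)$. It equilibrates the levels $j\ge k$ and leaves $\theta_{k-1}=\beta^2/2\le\beta u_{k-1}$. By (7), the coarser levels do not move. A last stage at any $T<T_n$, with $\tau\le1/T_n^2$, changes none of the depths.

So an open set of values $(T_1,\dots,T_n)$ is realized at one and the same bath temperature. By (6), these glasses have total complexity

$$\mathcal I=nM-\frac{U^2}{2nM}-\frac M2\sum_k\Big(\frac1{T_k}-\frac1n\sum_j\frac1{T_j}\Big)^2.\tag{23}$$

The first two terms give the entropy of the equilibrium state with the same energy. For $n\ge2$ the last term is an extensive deficit, which can be varied at fixed $U$ and $T$. The pairs $(U,\mathcal I)$ therefore fill a two-dimensional region, whereas a free energy $F(T,T_e)$ would confine them to a curve. Some restriction, such as the one to a single slow time scale that Nieuwenhuizen adopted later [17], is thus necessary for (1).

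In summary, the state of a spherical spin glass cooled on exponential time scales has been derived from its Langevin dynamics. The two-temperature law holds in the pure model, where the effective temperature and the freezing point are now known functions of the schedule. In mixtures it gives way to (17), with one temperature per length scale. The proof covers the leading order at large $p$, zero field, and a number of cooling steps that stays fixed while $N$ and $p$ grow. It does not determine the corrections at finite $p$, the behavior on reheating, or the fluctuation-dissipation ratio.

---

[1] A. Q. Tool, J. Am. Ceram. Soc. **29**, 240 (1946).

[2] J. Jäckle, Phil. Mag. B **44**, 533 (1981); R. G. Palmer, Adv. Phys. **31**, 669 (1982).

[3] Th. M. Nieuwenhuizen, *Thermodynamic description of a dynamical glassy transition*, J. Phys. A **31**, L201 (1998).

[4] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); M. Sellke, *The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses*, Comm. Pure Appl. Math. **77** (2024).

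[5] J. Lang, V. Citro, L. Leuzzi and F. Ricci-Tersenghi, arXiv:2608.20623. For effective temperatures attached to time scales see L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[6] A. V. Lopatin and L. B. Ioffe, cond-mat/9907135; V. Ros, G. Biroli and C. Cammarota, EPL **126**, 20003 (2019); T. Rizzo, Phys. Rev. B **104**, 094203 (2021).

[7] R. Gheissari and A. Jagannath, Ann. Inst. H. Poincaré Probab. Stat. **55**, 756 (2019); G. Ben Arous and A. Jagannath, Comm. Pure Appl. Math. **77**, 139 (2024); A. Kouraich and S. Warzel, arXiv:2605.14681; M. Badiei Khuzani, arXiv:2609.15157.

[8] G. Ben Arous, A. Bovier and J. Černý, Commun. Math. Phys. **282**, 663 (2008).

[9] J. Černý and T. Wassmer, arXiv:1502.04535; V. Gayrard, Probab. Theory Relat. Fields **174**, 501 (2019).

[10] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[11] For a recent discussion see J. Kurchan, arXiv:2611.13148.

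[12] J.-P. Bouchaud and D. S. Dean, J. Phys. I France **5**, 265 (1995); M. Sasaki and K. Nemoto, cond-mat/0003484; V. Gayrard and O. Gün, arXiv:1501.02986; L. R. Fontes and V. Gayrard, arXiv:1801.08832.

[13] A. M. B. Nascimento and L. R. Fontes, arXiv:1907.00436.

[14] Y. V. Fyodorov and J.-P. Bouchaud, arXiv:0711.4006.

[15] D. Gamarnik, A. Jagannath and E. C. Kızıldağ, Probab. Theory Relat. Fields **193**, 89 (2025).

[16] L. R. G. Fontes, M. Isopi, Y. Kohayakawa and P. Picco, Ann. Appl. Probab. **8**, 917 (1998); P. Mathieu, Commun. Math. Phys. **215**, 57 (2000); B. Huang, S. Mohanty, A. Rajaraman and D. X. Wu, Proc. 57th ACM Symposium on Theory of Computing, 915 (2025).

[17] Th. M. Nieuwenhuizen, cond-mat/9807161.
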